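\documentclass[oneside,a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}

\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cP{\mathcal{P}}
\def\cW{\mathcal{W}}
\def\eps{\varepsilon}
\def\one{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\vglue40pt
\centerline{\Large\bf The quenched free energy and a folding transition}
\centerline{\Large\bf for a charged-polymer model}

\bigskip\bigskip
{\leftskip=2truecm \rightskip=2truecm \baselineskip=15pt \small
\noindent{\slshape\bfseries Summary.}
We study the Gibbs measure of the Kantor--Kardar polymer: a simple random walk on $\ZZ^d$ carrying frozen i.i.d.\ charges that interact at its self-intersections. For charges with finite moments, we prove that the quenched free energy exists and is non-random in every dimension and at every temperature. In dimension one, charges with non-zero mean were expected to make the polymer ballistic at all temperatures. We show that this holds at high temperature but is false in general. There is a finitely supported charge law with positive mean for which the polymer has a first-order phase transition. At the critical point the energy per monomer jumps, and the end-to-end distance drops from order $n$ to $o(n)$.
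\par}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

A charged polymer consists of a simple random walk $S=(S_n)_{n\ge0}$ on $\ZZ^d$, started at the origin, and an independent i.i.d.\ sequence $q=(q_i)_{i\ge1}$ of real \emph{charges}. Its energy is $K_n:=\sum_{1\le i<j\le n}q_iq_j\one_{\{S_i=S_j\}}$. It is convenient to add the diagonal terms, which do not depend on the walk, and to work with
\[
H_n:=2K_n+\sum_{i=1}^nq_i^2=\sum_{x\in\ZZ^d}\Big(\sum_{i=1}^nq_i\one_{\{S_i=x\}}\Big)^2 .
\]
At inverse temperature $\beta>0$, the \emph{quenched} partition function and polymer measure are
\[
Z_n:=\EE\big[e^{-\beta H_n}\,\big|\,q\big],\qquad
d\PP_n^\beta:=Z_n^{-1}e^{-\beta H_n}\,d\PP(\cdot\,|\,q).
\]
The model is due to Kantor and Kardar \cite{KK}, and a directed version to Derrida, Griffiths and Higgs \cite{DGH}. It is meant to describe how a frozen sequence of charges decides the shape of a chain molecule such as a protein.

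The energy itself is well understood. Annealed limit theorems for $K_n$ were obtained by Chen \cite{Ch} and by Hu and Khoshnevisan \cite{HK}, and quenched ones by Guillotin-Plantard and dos Santos \cite{GS}. Hu, Khoshnevisan and Wouts \cite{HKW} found a transition in a different regime, where the interaction has the opposite sign and is divided by $n$. The annealed Gibbs measure was analysed by Caravenna, den Hollander, P\'etr\'elis and Poisat \cite{CHPP} for $d=1$, where it has a ballistic and a subballistic phase, and by Berger, den Hollander and Poisat \cite{BHP} for $d\ge2$.

Much less is known about $\PP_n^\beta$. Since the interaction has both signs, there is no evident sub- or supermultiplicativity for $Z_n$. In \cite[Section 1.1]{CHPP} two main questions are singled out: whether the quenched free energy is self-averaging, and whether there is a phase transition in the temperature. The answers expected there are yes and no, respectively, and charges with non-zero mean are expected to give the scaling of the self-avoiding walk. For such charges it is shown in \cite[Appendix D]{CHPP}, with corrections in \cite{Po}, that the range grows linearly, and that in $d=1$ the polymer is ballistic when the bias is strong and the temperature low. Existence of the free energy is known for the directed model \cite{Po}, and for random copolymers modelled by unfolded self-avoiding walks or by polygons \cite{OTW,JOTW}. In all these cases configurations can be concatenated directly.

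We answer the first question in every dimension, and the second in dimension one. The free energy exists and is non-random for every charge law with finite moments. In $d=1$, for charges with non-zero mean, it is given by the larger of a one-strand and a two-strand free energy. The polymer is ballistic when the former wins, and it folds back on itself when the latter wins (Section \ref{sec:one}). One strand wins at high temperature. Our main result is that two strands can win at low temperature, and that the change can be a first-order phase transition (Section \ref{sec:trans}). The expected absence of a transition and the expected self-avoiding scaling therefore both fail in general. Dimensions $d\ge2$ are treated in Section \ref{sec:high}, and centered charges in the appendix.

\section{Case of dimension one: the free energy}\label{sec:one}

\subsection{Assumptions and results}

Let $m$ and $\sigma^2$ be the mean and the variance of $q_1$. We use two assumptions.

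\smallskip
\noindent\textbf{(A1)} $\EE|q_1|^p<\infty$ for all $p\ge1$.

\noindent\textbf{(A2)} $m\neq0$. By symmetry we then take $m>0$.
\smallskip

Write $[n]:=\{1,\dots,n\}$. In any dimension, a \emph{configuration} of length $n$ is a sequence $s=(s_i)_{i\in[n]}$ of sites, taken up to translation, with $|s_{i+1}-s_i|_1\le1$. It is a \emph{path} if all steps are non-zero, and $\cP_n$ is the set of paths. The local time, charge profile and energy of $s$ are
\[
N(x):=\sum_i\one_{\{s_i=x\}},\qquad Q(x):=\sum_iq_i\one_{\{s_i=x\}},\qquad H:=\|Q\|^2,
\]
where $\|\cdot\|$ is the $\ell^2$ norm. For a non-empty set $\cW$ of configurations of length $n$, put $Z(\cW):=\sum_{s\in\cW}e^{-\beta H(s)}$. Thus $Z_n=(2d)^{1-n}Z(\cP_n)$. If $\langle\cdot\rangle$ is the Gibbs average on $\cW$ and $\Ent$ the Shannon entropy of the Gibbs measure, then
\begin{equation}\label{gibbs}
\log Z(\cW)=\Ent-\beta\langle H\rangle,\qquad 0\le\Ent\le\log|\cW| .
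\end{equation}
Replacing the Gibbs measure by any other law on $\cW$ gives a lower bound for $\log Z(\cW)$. We refer to this as the variational principle.

Now let $d=1$. A \emph{bridge} is a path with $s_1\le s_i\le s_n$ for all $i$, and $\cB_n$ is the set of bridges. A \emph{double bridge} of size $(u,v)$ is a pair of bridges of lengths $u$ and $v$, called strands, with the same first site and the same last site. Reading the first strand forwards and the second backwards, we regard it as a configuration of length $u+v$. The set of double bridges is $\cD_{u,v}$.

Bridges can be concatenated by placing them on adjacent disjoint intervals, and their energies then add. The same holds for double bridges. By superadditivity,
\[
f_1(\beta):=\lim_{n\to\infty}\frac{\EE\log Z(\cB_n)}{n},\qquad
f_2(\beta):=\lim_{u\to\infty}\frac{\EE\log Z(\cD_{u,u})}{2u}
\]
exist and equal the corresponding suprema. They are finite and convex in $\beta$. Concatenating the sizes $(u,v)$ and $(v,u)$ shows that
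\begin{equation}\label{uv}
\EE\log Z(\cD_{u,v})\le(u+v)f_2 .
\end{equation}

Call a sequence of events $A_n$ \emph{negligible} if $\limsup n^{-1}\log\PP_n^\beta(A_n)<0$ for $\PP$-a.e.\ $q$. The polymer is \emph{ballistic} if $\{|S_n|\le cn\}$ is negligible for some $c>0$. It is \emph{folded} if $\{|S_n|\ge cn\}$ is negligible for every $c>0$.

\begin{theorem}\label{T:free}
Assume (A1), (A2) and $d=1$. For every $\beta>0$, almost surely and in $L^1$,
\[
F(\beta):=\lim_{n\to\infty}\frac1n\log Z_n=\max\{f_1(\beta),f_2(\beta)\}-\log2 .
\]
The polymer is ballistic if $f_1(\beta)>f_2(\beta)$, and folded if $f_1(\beta)<f_2(\beta)$.
\end{theorem}

\begin{theorem}\label{T:ball}
Assume (A1), (A2) and $d=1$. The polymer is ballistic for all sufficiently small $\beta>0$. If $m^2>\sigma^2$, it is ballistic for all $\beta>0$.
\end{theorem}

\noindent\textbf{Remark:} The two free energies reflect a parity constraint. Edges between the two ends of the chain are crossed an odd number of times, and all other edges an even number of times. The same distinction produces the two transfer matrices of the annealed model in \cite{CHPP}, where the odd one always has the larger spectral radius.

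\subsection{Two estimates on partition functions}

In this subsection $d$ is arbitrary and (A1)--(A2) hold. Outside Section \ref{sec:trans}, constants may depend on $d$, $\beta$ and the charge law.

We use Talagrand's inequality \cite[Theorem 4.1.1]{Ta}. For a product measure and a set $B$, it states that $\PP(B)\,\PP(d_B\ge r)\le e^{-r^2/4}$, where
\[
d_B(q):=\sup_{c\ge0,\ \|c\|\le1}\ \inf_{q'\in B}\ \sum_ic_i\one_{\{q_i\ne q_i'\}} .
\]

\begin{lem}\label{L:conc}
For all $C_0,p>0$ there is $C$ with the following property. Let $\cW$ be a non-empty set of configurations of length $n$, let $X:=\log Z(\cW)$, and let $y\ge-C_0n$. Then
\begin{align*}
\EE X\le y\quad&\Longrightarrow\quad\PP(X>y+n^{9/10})\le Cn^{-p},\\
\EE X\ge y\quad&\Longrightarrow\quad\PP(X<y-n^{9/10})\le Cn^{-p}.
\end{align*}
\end{lem}

\begin{proof}
We may take $n$ large. Let $A:=\lceil n^{1/(200d)}\rceil$. Let $G$ be the event that $\max_{i\le n}|q_i|\le A$ and that $\sum_{i\in I}q_i\ge m|I|/2$ for all intervals $I\subset[n]$ with $|I|\ge A$. By (A1) and Rosenthal's inequality, $\PP(G^c)$ decays faster than any power of $n$.

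On $G$ the energy controls the local times. Put $w(x):=\exp(-|x|_1/A^3)$ and split $[n]$ into intervals $I$ with $A\le|I|\le2A$. As $i$ runs over $I$, the number $w(x-s_i)$ varies by a factor $1+O(A^{-2})$. Hence
\[
\sum_{i\in I}q_iw(x-s_i)\ge\frac m4\sum_{i\in I}w(x-s_i).
\]
Summing over $I$ gives $N\le N*w\le\frac4mQ*w$. By Young's inequality,
\begin{equation}\label{NQ}
\|N\|_\infty\le\|N\|\le CA^{3d}H^{1/2}.
\end{equation}

For $q,q'\in G$, expanding the squares and using Jensen's inequality gives
\[
X(q')\ge X(q)-\sum_{i:\,q_i\ne q_i'}c_i,\qquad
c_i:=\beta\big\langle4A|Q(s_i)|+4A^2N(s_i)\big\rangle,
\]
where $Q$ and $\langle\cdot\rangle$ refer to $q$. If $X(q)\ge-(C_0+1)n$, then $\langle\one_{\{H>h\}}\rangle\le e^{Cn-\beta h}$ for all $h$. With \eqref{NQ}, this yields
\[
\sum_ic_i^2\le CA^4\Big\langle\sum_xN(x)\big(Q(x)^2+N(x)^2\big)\Big\rangle
\le CA^{4+9d}\langle H^{3/2}\rangle\le Cn^{8/5}.
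\]
By Talagrand's inequality, for $z\ge-(C_0+1)n$ and $t>0$,
\begin{equation}\label{tal}
\PP(G,\,X\ge z)\;\PP(G,\,X\le z-t)\le\exp(-ct^2n^{-8/5}).
\end{equation}

Since $X\le n\log(2d+1)$, we may assume that $y$ obeys the same bound. Then $\EE(X-y)^2\le Cn^4$, because $H\le(\sum_i|q_i|)^2$. If $\EE X\le y$, then
\[
1\le\EE(y+1-X)_+\le Cn^2\,\PP(X\le y+1)^{1/2},
\]
so $\PP(G,\,X\le y+1)\ge cn^{-4}$. In the same way, $\EE X\ge y$ implies $\PP(G,\,X\ge y-1)\ge cn^{-4}$. Both claims follow from \eqref{tal} with $t=n^{9/10}-1$.
\end{proof}

In particular, the limits defining $f_1$ and $f_2$ also hold almost surely without the expectations.

\begin{lem}\label{L:add}
Let $\cW$ and $\cW'$ consist of configurations of lengths $k$ and $k+D$. Suppose that there is an injection $\cW\to\cW'$ which inserts $D$ monomers at a fixed set of indices, at most two of them on any site. If $\EE\log Z(\cW')\le(k+D)f$, then
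\[
\EE\log Z(\cW)\le kf+C_f\sqrt{D(k+D)} .
\]
\end{lem}

\begin{proof}
We may assume $\EE\log Z(\cW)\ge kf$, and then $\EE\langle H\rangle\le C_fk$ on $\cW$ by \eqref{gibbs}. Let $V$ be twice the sum of the squares of the new charges. The insertion increases the energy by at most $2\sqrt{HV}+V$, and $\EE V\le CD$. Apply the inequalities of Jensen and Cauchy--Schwarz.
\end{proof}

\subsection{Proof of Theorem \ref{T:free}}

\subsubsection{Decomposition of paths}

Fix $\eps\in(0,1)$ and put $D:=\lceil\eps n\rceil$. By reflection it suffices to consider paths with $s_1\le s_n$. For each of them choose sites $a\in[s_1-D,s_1-1]$ and $b\in[s_n+1,s_n+D]$ that are visited at most $1/\eps$ times each.

Call monomer $i$ \emph{left} if $s_i<a$ or $s_{i-1}<a$, \emph{right} if $s_i>b$ or $s_{i-1}>b$, and \emph{middle} otherwise. Monomers $1$ and $n$ are middle. Each class is a union of at most $1+2/\eps$ intervals, and its monomers, read in order, form a path. The partition and these three paths determine $s$. Different classes meet only at $a$ and $b$, so $H(s)$ differs from the sum of the three energies by at most $C\eps^{-2}\max_{i\le n}q_i^2$. This is a.s.\ $o(n)$.

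A middle path $s'$ of length $k$ satisfies $s'_1\le s'_k$ and stays in $[s'_1-D,s'_k+D]$. It becomes a bridge when $D$ rightward steps are added at each end. By Lemma \ref{L:add}, the set of such paths has $\EE\log Z\le kf_1+C\sqrt\eps\,n$.

A right path $s'$ of length $k$ with its maximum at time $t$ satisfies $s'_1-1=s'_k\le s'_i\le s'_t$. Put a new first monomer at $s'_k$ and duplicate monomer $t$. The result is a double bridge of size $(t+1,k-t+1)$. By \eqref{uv} and Lemma \ref{L:add}, for given $k$ and $t$ these paths have $\EE\log Z\le kf_2+C\sqrt k$. Left paths are symmetric.

There are at most $n^{C/\eps}$ partitions, and for a fixed partition each class carries i.i.d.\ charges. Apply Lemma \ref{L:conc} to every class with at least $\sqrt n$ monomers and to every $t$. Bound the partition function of a smaller class by $2^{\sqrt n}$. By the Borel--Cantelli lemma, a.s.\ for large $n$ and all $k\le n$,
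\begin{equation}\label{dec}
\log Z(\text{paths with $k$ middle monomers})\le kf_1+(n-k)f_2+C\sqrt\eps\,n,
\end{equation}
where $C$ does not depend on $\eps$.

\subsubsection{Conclusion}

Letting $\eps\to0$ in \eqref{dec} gives the upper bound on $F$. For the lower bound, bridges are paths, and a double bridge becomes a path when one monomer is inserted just to the right of its last site. The parity of the length can be adjusted with a monomer to the left of the first site. The new monomers are alone on their sites, so
\[
\liminf_{n\to\infty}n^{-1}\EE\log Z(\cP_n)\ge\max\{f_1,f_2\}.
\]
Lemma \ref{L:conc} makes this bound almost sure. Convergence in $L^1$ follows from
\begin{equation}\label{ui}
-n\log(2d)-\beta\sum_{i\le n}q_i^2\le\log Z_n\le0 .
\end{equation}

Suppose that $f_2>f_1$, and let $c>0$. For small $\eps$, the event $\{k\ge cn\}$ is negligible by \eqref{dec}. Since $k\ge|S_n|$, the polymer is folded.

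Suppose that $f_1>f_2$. For small $\eps$, the event $\{k\le n/2\}$ is negligible. So is $\{H>C_1n\}$, for some $C_1$ independent of $\eps$. Outside these events, the law of large numbers shows that the total charge on $[a,b]$ is $mk+o(n)\ge mn/3$. The Cauchy--Schwarz inequality gives
\[
m^2n^2/9\le(b-a+1)H\le(|S_n|+2D+2)\,C_1n .
\]
Taking $\eps$ small, we conclude that the polymer is ballistic. \qed

\subsection{Proof of Theorem \ref{T:ball}}

Put $\gamma:=\beta m^2$. Let $I(v)\ge v^2/2$ be the Cram\'er rate function of $S$, and set
\[
\chi(\gamma):=\min_{0<v\le1}\{I(v)+2\gamma/v\}\ge\tfrac32(2\gamma)^{2/3}>2.38\,\gamma^{2/3}.
\]
At most $4^ue^{-2uI(v)+o(u)}$ elements of $\cD_{u,u}$ occupy exactly $vu$ sites, and each has energy at least $(\sum_{i\le2u}q_i)^2/(vu)$. Hence $f_2-\log2\le-\chi(\gamma)$.

Let $r(\gamma):=-\lim n^{-1}\log\EE\exp(-\gamma\|N\|^2)$, where $N$ is the local time of $S$ up to time $n$. A fixed path has $\EE H=\sigma^2n+m^2\|N\|^2$, and $\log Z_n$ is a convex function of the energies of the paths. So Jensen's inequality gives $F(\beta)\ge-\beta\sigma^2-r(\gamma)$. By Theorem \ref{T:free}, the polymer is ballistic as soon as
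\begin{equation}\label{crit}
\beta\sigma^2+r(\gamma)<\chi(\gamma).
\end{equation}
Van der Hofstad and den Hollander \cite{HH} proved that $r(\gamma)\sim a^*\gamma^{2/3}$ as $\gamma\downarrow0$, and van der Hofstad \cite{Ho} that $2.188\le a^*\le2.189$. Thus \eqref{crit} holds for small $\beta$.

Finally, the walk with drift $v$ has Green function $1/v$ at the origin, so its mean value of $\|N\|^2$ is at most $(2/v-1)n$. The variational principle gives $r(\gamma)\le\chi(\gamma)-\gamma$. Thus \eqref{crit} holds for all $\beta$ when $m^2>\sigma^2$. \qed

\section{Case of dimension one: a first-order transition}\label{sec:trans}

\subsection{Results}

\begin{theorem}\label{T:main}
Let $d=1$ and $L>1$. There exist a finitely supported charge law with $\EE|q_1-1|\le1/L$, and a number $\beta_c\in(0,\infty)$, such that:
\begin{enumerate}
\item[(i)] the polymer is ballistic for all $\beta\in[\beta_c/L,\beta_c)$;
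\item[(ii)] the polymer is folded for all $\beta>\beta_c$;
\item[(iii)] the free energy is not differentiable at $\beta_c$: $F'(\beta_c-)<F'(\beta_c+)$.
\end{enumerate}
\end{theorem}

\noindent\textbf{Remark:} Disorder rounds first-order transitions in low-dimensional spin systems \cite{AW}, because a domain of one phase can be created inside the other at a boundary cost. Here the parity of the number of strands changes only at the two ends of the chain.

\smallskip
\noindent\textbf{Remark:} The charge law is built for the purpose. We do not determine the phase of weakly biased Bernoulli or Gaussian charges at low temperature. Nor do we exclude further transitions between $\beta_c/L$ and the high-temperature region of Theorem \ref{T:ball}.
\smallskip

The idea is as follows. With unit charges, $k$ parallel strands have energy $k$ per monomer. We add rare large charges of $J$ very different sizes. A large positive charge is expensive unless it meets a negative one of the same size, and the negative ones are $1/\delta$ times more frequent. A single strand must form a loop to make such a pair. The loops of one size cover a fraction of order $\delta$ of the chain, so for large $J\delta$ a bridge needs three strands almost everywhere. Two strands can make the pairs by sliding along each other. The slides of different sizes have random signs and largely cancel, so they cost little.

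We now define the law. Its parameters are $\rho\ge4$, $\Gamma\ge1$, an integer $J>\Gamma$, a number $B_0\ge1$, and integers $T_0,\dots,T_J$ such that $3T_j$ divides $T_{j+1}$. Put $\delta:=\Gamma/J$ and $B_j:=\rho^j$ for $j\ge1$. For $0\le j\le J$, put
\[
a_j:=\sqrt{B_jT_j},\qquad\eta_j:=a_j/T_j=\sqrt{B_j/T_j}.
\]
Every monomer receives each of the following \emph{marks} independently:
\[
\begin{array}{c|ccc}
\text{mark}&(0,+)&(j,+),\ 1\le j\le J&(j,-),\ 1\le j\le J\\ \hline
\text{value}&a_0&a_j&-a_j\\
\text{probability}&1/T_0&\delta/T_j&1/T_j
\end{array}
\]
The first index of a mark is its \emph{level}. Let $q_i^{(j)}$ be $1$ plus the values of the marks of level at most $j$ on monomer $i$. Let $f_1^{(j)}$ and $f_2^{(j)}$ be the corresponding free energies. The law in Theorem \ref{T:main} will be that of $q_1^{(j)}$ for a suitable $j$. The marks of level $0$ serve to screen the unpaired negative marks.

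A statement holds \emph{for separated scales} if it holds whenever each $T_j$ is large enough in terms of $T_0,\dots,T_{j-1}$ and the other parameters. In particular, we always take $\eta_0\le1/4$ as small as needed and $\eta_{j+1}\le\eta_j/2$. Throughout this section $c$ and $C$ denote absolute positive constants.

The proof rests on two propositions. The first provides configurations of low energy, and the second bounds the energy from below.

\begin{prop}\label{P:up}
Fix $\rho$, $\Gamma$, $\beta_1>0$ and $\eps\in(0,1)$. Let $J$ be large enough, and then $B_0$ large enough. For separated scales:
\begin{enumerate}
\item[(i)] $f_1^{(0)}(\beta_1)\ge-\beta_1(B_0+1+\eps)$, and $f_1^{(j)}(\beta_1)\ge f_1^{(j-1)}(\beta_1)-\eps\beta_1$ for $1\le j\le J$;
\item[(ii)] $f_2^{(j)}(\beta)\ge-\beta(B_0+2+\eps)$ for all $\beta>0$ and $0\le j\le J$.
\end{enumerate}
\end{prop}

\begin{prop}\label{P:low}
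There are absolute constants $\rho$ and $\Gamma$ with the following property. Fix $\eps\in(0,\frac1{100}]$, $J>\Gamma$ and $B_0\ge1$. For separated scales, a.s.\ for all large $n$:
\begin{enumerate}
\item[(i)] with charges $q^{(j)}$, $0\le j\le J$, every configuration of length $n$ satisfies
\[
H\ge(B_0-\eps)n+\sum_xN(x)\big(N(x)\wedge3\big);
\]
\item[(ii)] with charges $q^{(J)}$, every bridge of length $n$ satisfies $H\ge(B_0+\frac52)n$.
\end{enumerate}
\end{prop}

These are proved in Sections \ref{sec:up} and \ref{sec:low}. The theorem is deduced in Section \ref{sec:main}.

\subsection{Proof of Proposition \ref{P:up}}\label{sec:up}

When we work at level $j$, the symbols $O(\cdot)$ and $o(\cdot)$ refer to $T:=T_j\to\infty$ with all earlier parameters fixed. Thus $a_j=O(\sqrt T)$.

\subsubsection{Screening of one mark}

\begin{lem}\label{L:knot}
Fix $j\ge1$ and a sign $\pm$. There are an integer $R=O(1)$ and an odd integer $\Lambda=O(\sqrt T)$ with the following property. Take $\Lambda$ monomers with i.i.d.\ charges $q^{(j-1)}$, and add a mark $(j,\pm)$ to monomer $R+1$. Then one can arrange them in a bridge on $2R+1$ sites, depending on the charges, whose mean energy is at most $\gamma_j^\pm T$ for large $T$, where
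\[
\gamma_j^+:=C\rho,\qquad\gamma_j^-:=C\rho^j/B_0 .
\]
The bound remains true if a straight second strand with charges $q^{(j-1)}$ is laid on these sites.
\end{lem}

We call such a bridge, or double bridge, a \emph{knot}.

\begin{proof}
The bridge goes straight from $-R$ to $0$, makes $r$ loops of $2R$ steps from $0$ to $0$ inside $[0,R]$, and goes straight to $R$. The marked monomer is at $0$. For the mark $(1,+)$ it suffices to take $R=1$ and $r=0$, since $a_1^2=\rho T$.

Otherwise we choose a \emph{target} mark of the opposite sign. It is $(0,+)$ for the mark $(j,-)$, and $(j-1,-)$ for the mark $(j,+)$. Let $i$ be the level of the target and put $R:=T_i$.

Each loop is determined by its own $2R$ monomers. Let $2\tau$ be the first even position among them that carries the target, with $\tau:=R$ if there is none. The loop goes straight from $0$ to $\tau$ and back, and then straight to $R-\tau$ and back. With probability $p:=1-(1-1/R)^R\ge1/2$, it delivers a target mark to $0$.

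Condition on the position of the delivered mark, or on its absence. This fixes the loop, which visits each site at most four times. Apart from the delivered mark, each charge has conditional mean in $[0,2]$. The mean profile of a loop is therefore
\[
\mp pa_i\one_{\{0\}}+\mu,\qquad\|\mu\|^2\le64(R+1).
\]
Take $r:=\lfloor a_j/(pa_i)\rfloor$. The mean profile of the whole knot, with or without the second strand, has norm at most
\[
r\|\mu\|+O(1)\le Ca_j/\sqrt{B_i}+O(1).
\]
The loops are independent, so the total variance of the profile is $O(r)=o(T)$. The claim follows because $a_j^2/B_i=\rho^jT/B_i$.
\end{proof}

\subsubsection{One strand}

Bridges of length one give $f_1^{(0)}(\beta_1)\ge-\beta_1(1+2\eta_0+B_0)$.

For $j\ge1$, consider $T$ monomers and condition on their marks of level $j$. The number $k$ of these marks has moments bounded uniformly in $T$. With probability $1-o(1)$, the marks are at distance at least $T^{2/3}$ from each other and from both ends. In that case put a knot around each mark, and sum over arbitrary bridges on the remaining intervals. These intervals have lengths at least $T^{2/3}/2$ and carry i.i.d.\ charges $q^{(j-1)}$.

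In the opposite case use the straight path. Its conditional mean energy is $(1+k^2)O(T)$, so this case contributes $o(T)$. On average there are $\delta$ marks $(j,+)$ and one mark $(j,-)$. Hence, at $\beta_1$,
\[
f_1^{(j)}\ge T^{-1}\EE\log Z(\cB_T)\ge f_1^{(j-1)}-\beta_1(\delta\gamma_j^++\gamma_j^-)-o(1).
\]
Since $\delta=\Gamma/J$, this proves (i).

\subsubsection{Two strands}

A \emph{size} is a pair $z=(u,v)$ of positive integers of equal parity. Write
\[
|z|:=u+v,\qquad\theta(z):=(u-v)/(u+v).
\]
Let $E_j(z)$ be the mean of the minimal energy over $\cD_{u,v}$ with charges $q^{(j)}$. It is subadditive in $z$. Put $\theta_j:=\frac12-\frac{j+1}{6(J+1)}\in[\frac13,\frac12)$, and let $M\ge3$. We prove by induction on $j$ that
\begin{equation}\label{ind}
E_j(z)\le|z|\big(c_j+\kappa_j\theta(z)^2\big)\quad\text{if $|\theta(z)|\le\theta_j$ and $|z|$ is large enough}.
\end{equation}
Here $c_0:=B_0+2+\eps/2$, $\kappa_0:=16/\eps$, and
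\begin{align*}
\kappa_j&:=\kappa_{j-1}+16\delta\gamma_j^+,\\
c_j&:=c_{j-1}+\delta\Big[\frac{2\kappa_{j-1}}{M^2}+\gamma_j^+\Big(\frac4M+e^{-M/3}+3M^5\delta\Big)\Big]+\gamma_j^-+\frac{\eps}{8J}.
\end{align*}
This implies (ii). Indeed, $J\delta=\Gamma$, so $\kappa_J\le16/\eps+C\rho\Gamma$ whatever $M$ and $J$ are. Choosing first $M$, then $J$, then $B_0$ large, we get $c_J\le B_0+2+\eps$. It remains to take $z=(u,u)$.

\smallskip
\noindent\emph{Level $0$.} Suppose $v\le u<3v$. Let the second strand be straight. Let the first cross $(u-v)/2\le v-1$ distinct edges three times, and the other edges once. Then $2\le N\le4$ on the occupied sites, and the sum of $N-2$ over these sites is $u-v$. Thus $\|N\|^2\le|z|(2+4|\theta|)$, where $\theta=\theta(z)$, and
\[
E_0(z)\le|z|\big(B_0+(1+\eta_0)^2(2+4|\theta|)\big).
\]
Since $4|\theta|\le\eps/4+16\theta^2/\eps$, this gives \eqref{ind} for small $\eta_0$.

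\smallskip
\noindent\emph{Level $j\ge1$: choice of a pair.} Every sufficiently large size with $|\theta|\le\theta_j$ is a sum of sizes $z$ with $M^5T\le|z|\le3M^5T$ and with the same value of $\theta$ up to $O(1/T)$. By subadditivity it suffices to bound $E_j(z)$ for these $z=(u,v)$. All estimates below are uniform in $z$. Write $\theta=\theta(z)$, and condition on the marks of level $j$.

Consider monomer $t$ of the first strand and monomer $t'$ of the second, both counted from the left. Call $z'=(t,t')$ \emph{admissible} if $t$ and $t'$ have equal parity and
\[
|z'|\ge M^4T,\qquad|z-z'|\ge M^4T,\qquad|\Delta|\le MT,
\]
where $\Delta:=t-t'-\theta(t+t')$. Then $\theta(z')=\theta+\Delta/|z'|$ and $\theta(z-z')=\theta-\Delta/|z-z'|$ are within $M^{-3}$ of $\theta$. The terms linear in $\Delta$ cancel in the following sum:
\begin{equation}\label{cancel}
|z'|\,\theta(z')^2+|z-z'|\,\theta(z-z')^2\le|z|\theta^2+2M^{-2}T .
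\end{equation}

Suppose that $|\theta|\le1/4$, that there is exactly one mark $(j,+)$, and that it forms an admissible pair with some mark $(j,-)$ on the other strand. We then choose such a pair $z'$, call its two marks \emph{paired}, and let $\ell$ be the broken line from $0$ through $z'$ to $z$. This happens with probability at most $\delta|z|/T$. In all other cases no marks are paired, and $\ell$ is the segment from $0$ to $z$.

If $|\theta|\le1/4$, a monomer at distance at least $M^4T$ from both ends of its strand has at least $MT/3$ admissible partners. The mean number of unpaired marks $(j,+)$ is then at most
\begin{equation}\label{unp}
\frac{\delta|z|}T\Big(\frac4M+e^{-M/3}+3M^5\delta\Big).
\end{equation}
The three terms account for a mark near an end, a mark with no partner, and the presence of a second mark $(j,+)$. If $|\theta|>1/4$, the mean number of unpaired marks $(j,+)$ is $\delta|z|/T\le16\theta^2\delta|z|/T$. In both cases the mean number of marks $(j,-)$ is $|z|/T$.

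\smallskip
\noindent\emph{Level $j\ge1$: construction.} To an unpaired mark of level $j$, attach the point of $\ell$ whose coordinate along the strand of the mark is the index of the marked monomer. Let $\Omega$ be the event that these points and the vertices of $\ell$ are at mutual distances at least $T^{2/3}$. A failure of $\Omega$ involves at most four marks, including the paired ones. Once the others are fixed, an offending unpaired mark has $O(T^{2/3})$ possible positions. A union bound gives $\PP(\Omega^c)=O(T^{-1/3})$. On $\Omega^c$ we use the double bridge of level $0$. It has $H\le4\sum_iq_i^2$, so this case contributes $o(T)$ as before.

On $\Omega$, put the two paired monomers, if any, alone on one site. Their energy is $O(1)$. Around each unpaired mark put a knot with two strands. Its straight strand consists of $2R+1$ consecutive monomers within $O(1)$ of the point attached to the mark. We choose them so that the numbers of monomers preceding the knot on the two strands have equal parity.

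The remaining monomers form gaps, which carry i.i.d.\ charges $q^{(j-1)}$. The size of a gap differs by $O(\sqrt T)$ from the corresponding increment of $\ell$, which has length at least $T^{2/3}$. So its value of $\theta$ is within $o(1)$ of that of its segment of $\ell$, and is at most $\theta_{j-1}$ in modulus. We apply the induction hypothesis to each gap and concatenate all the pieces. By Lemma \ref{L:knot}, \eqref{cancel}, \eqref{unp} and the two counts following it,
\[
E_j(z)\le|z|\Big(c_j-\frac\eps{8J}+\kappa_j\theta^2+o(1)\Big).
\]
For large $T$ this proves \eqref{ind} at level $j$. \qed

\subsection{Proof of Proposition \ref{P:low}}\label{sec:low}

All statements in this subsection hold a.s.\ for large $n$, simultaneously for all configurations.

\subsubsection{Removing level zero}

Let $\widetilde Q$ be the charge profile without the marks of level $0$, and let $Y:=\widetilde Q_+$. Let $\nu(x)$ be the total modulus of the negative marks at $x$, so that $\widetilde Q\ge N-\nu$. By the law of large numbers, $\sum_x\nu(x)\le3\eta_1n$, and there are $(1+o(1))n/T_0$ marks of level $0$. For real $y$ and integer $k\ge0$,
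\[
(a_0k+y)^2\ge a_0^2k+y_+^2-2a_0y_- .
\]
For $y<0$ and $k\ge1$ this follows from $x^2\ge2a_0x-a_0^2$, and otherwise it is immediate. Summing over sites, we get for separated scales
\begin{equation}\label{HY}
H\ge(B_0-\eps/2)n+\|Y\|^2 .
\end{equation}
The function $y(y\wedge3)$ on $\RR_+$ is increasing, $6$-Lipschitz and at most $y^2$. Hence $Y^2\ge N(N\wedge3)-6\nu$, and (i) follows.

Let $\cC$ be the set of \emph{cut times} of a bridge, that is, of the times $t$ such that the edge $\{s_t,s_{t+1}\}$ is crossed only once. All edges of a bridge are crossed an odd number of times. So every interior site with $N\le2$ is adjacent to an edge crossed once, and (i) gives
\begin{equation}\label{cut}
H\ge(B_0+3-\eps)n-4|\cC|-4\qquad\text{for every bridge.}
\end{equation}

To prove (ii), take charges $q^{(J)}$ and suppose that a bridge has $H<(B_0+\frac52)n$. Then $\|Y\|^2\le3n$ by \eqref{HY}. We will show that $|\cC|\le n/10$, which contradicts \eqref{cut}.

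\subsubsection{Unpaired marks}

The next lemma limits the number of marks that a path can collect at chosen times. Put $\psi(y):=(1+y)^{-2/3}$.

\begin{lem}\label{L:select}
There is an absolute constant $C_*$ with the following property. Let $T\ge1$ be an integer, and let $G$ contain each positive integer independently with probability $1/T$. Almost surely for large $n$, every non-empty $V\subset[n]$ satisfies
\[
|G\cap V|\le\frac{C_*}T\sum_{t=1}^n\psi\Big(\frac{\dist(t,V)}T\Big)+3\log n .
\]
\end{lem}

\begin{proof}
Split $[n]$ into consecutive blocks of length $T$, the last possibly shorter. Let $k_1<\dots<k_r$ be the indices of the blocks that meet $V$, and put $g_l:=k_{l+1}-k_l$. The blocks $k_l,\dots,k_{l+1}-1$ contribute at least $Tg_l\psi(g_l)\ge Tg_l^{1/3}/2$ to the sum over $t$.

Let $X$ be the number of points of $G$ in the blocks $k_1,\dots,k_r$. For fixed indices, $\EE e^X\le e^{2r}$. Choose $C_*$ such that $e^2\sum_{g\ge1}\exp(-C_*g^{1/3}/2)\le1/2$. Then
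\[
\sum_{r\ge1}\ \sum_{k_1<\dots<k_r}\EE\exp\Big(X-\frac{C_*}2\sum_{l<r}g_l^{1/3}\Big)\le2e^2n .
\]
Markov's inequality and the Borel--Cantelli lemma finish the proof.
\end{proof}

For $1\le j\le J$, let $U_j$ be the set of sites that carry a mark $(j,+)$ and no negative mark of level $j$ or higher.

\begin{lem}\label{L:W}
If $\|Y\|^2\le3n$, then $W:=\sum_{j=1}^JT_j|U_j|\le Cn/\sqrt\rho$.
\end{lem}

\begin{proof}
We test $Y$ against a function that peaks on $U_j$. Levels with $U_j=\emptyset$ are omitted. For real $h\ge0$, put
\[
\Phi_j(h):=\one_{\{h=0\}}+8C_*\sum_{1\le i<j}\eta_i\psi(h/T_i),
\qquad h_t:=\dist(s_t,U_j).
\]
We may assume $C_*\sum_i\eta_i\le1/8$. Then $\Phi_j$ is non-increasing, $\Phi_j(0)\le2$ and $\Phi_j(h/2)\le2\Phi_j(h)$.

We first show that, against this function, the unit charges outweigh the negative marks of lower levels. For $0<y<\Phi_j(0)$, let $V_y:=\{t:\Phi_j(h_t)>y\}$, which is non-empty. The map $t\mapsto h_t$ is $1$-Lipschitz. Hence $y\ge\Phi_j(h_t/2)$ implies $\dist(t,V_y)\ge h_t/2$, and so
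\[
\int_0^{\Phi_j(0)}\psi\Big(\frac{\dist(t,V_y)}{T_i}\Big)dy
\le\Phi_j\Big(\frac{h_t}2\Big)+2\psi\Big(\frac{h_t}{2T_i}\Big)
\le2\Phi_j(h_t)+4\psi\Big(\frac{h_t}{T_i}\Big).
\]
Let $G_i\subset[n]$ be the set of monomers with mark $(i,-)$. Apply Lemma \ref{L:select} to $G_i$ and $V_y$, integrate over $y$, multiply by $a_i$, and sum over $1\le i<j$. This gives
\begin{equation}\label{absorb}
\sum_{1\le i<j}a_i\sum_{t\in G_i}\Phi_j(h_t)\le\Big(\frac14+\frac12\Big)\sum_{t=1}^n\Phi_j(h_t)+6\log n\sum_{1\le i<j}a_i .
\end{equation}

Let $\phi_j(x):=\eta_j^{-1}\Phi_j(\dist(x,U_j))$ on the range of the path, and $\phi_j:=0$ elsewhere. Consider the sum $\eta_j\sum_x\widetilde Q(x)\phi_j(x)$. The unit charges contribute $\sum_t\Phi_j(h_t)$, which absorbs the first term on the right of \eqref{absorb}. The positive marks contribute at least $a_j|U_j|$. The negative marks of level at least $j$ have total modulus at most $3\eta_jn$, and they lie outside $U_j$, where their weight is at most $C\eta_1$. Dividing by $\eta_j$, we obtain
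\begin{equation}\label{test}
T_j|U_j|\le\sum_xY(x)\phi_j(x)+C\eta_1n .
\end{equation}

It remains to bound $\|\sum_j\phi_j\|$. The $\ell^2$ norm of $\Phi_j$ on the non-negative integers is at most
\[
1+C\sum_{1\le i<j}\eta_i\sqrt{T_i}\le C\rho^{(j-1)/2}.
\]
Hence $\|\phi_j\|^2\le C|U_j|\eta_j^{-2}\rho^{j-1}=CT_j|U_j|/\rho$.

For the cross terms, note that $\Phi_j\in\ell^{8/5}$, that $|U_j|\le n/T_j$, and that the range has at most $n$ sites. H\"older's inequality gives
\[
\|\phi_j\|_1\le A_j\,n^{3/8}\,T_j^{1/2}\,(n/T_j)^{5/8}=A_j\,nT_j^{-1/8},
\]
where $A_j$ does not depend on $T_j,\dots,T_J$. Also $\|\phi_i\|_\infty\le2/\eta_i$. So, for separated scales, $2\sum_{i<j}\sum_x\phi_i(x)\phi_j(x)\le n/\rho$, and the errors in \eqref{test} add up to at most $n/\rho$. Summing \eqref{test} over $j$ and using the Cauchy--Schwarz inequality,
\[
W\le\sqrt{3n(CW+n)/\rho}+n/\rho .
\]
This implies the claim.
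\end{proof}

\subsubsection{Cut times}

A \emph{$j$-block} is an interval of monomers of the form $((k-1)T_j,kT_j]$. We ignore the fewer than $T_J$ monomers after the last complete $J$-block. A block is \emph{open} if it contains a cut time. Let $\lambda_j$ be the total length of the open $j$-blocks.

Fix $1\le j<J$ and group the $j$-blocks into consecutive disjoint triples. A triple is \emph{special} if its middle block contains a mark $(j,+)$ and the triple contains no negative mark of level at least $j$. Triples are special independently, each with probability at least $6c\delta$ for an absolute $c\in(0,1)$. Call a $(j+1)$-block \emph{regular} if a fraction at least $3c\delta$ of its triples are special. For separated scales, the law of large numbers shows that the irregular blocks have total length at most $\eps n/J$.

Suppose that both outer blocks of a special triple are open. The monomers between two cut times share no site with the other monomers. Hence the mark $(j,+)$ in the middle block lies on a site of $U_j$, and different such triples give different sites. Therefore all but at most $|U_j|$ special triples contain a $j$-block that is not open. Counting these blocks inside the open regular $(j+1)$-blocks, we get
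\[
\lambda_j\le(1-c\delta)\lambda_{j+1}+T_j|U_j|+\eps n/J .
\]
We iterate this, using $(J-1)\delta\ge\Gamma/2$ and Lemma \ref{L:W}:
\[
|\cC|\le\lambda_1+T_J\le\big(e^{-c\Gamma/2}+C\rho^{-1/2}+\eps\big)n+T_J .
\]
If $\Gamma$ and $\rho$ are large absolute constants, this is at most $n/10$ for large $n$. \qed

\subsection{Proof of Theorem \ref{T:main}}\label{sec:main}

We choose $j$ so that the two phases nearly tie at a low temperature. We then show that the bridge has much more entropy than the double bridge, which forces the two free energies to cross transversally.

\subsubsection{Choice of the level}

Let $\beta_0\ge10$ be an absolute constant, fixed at the end. Put $\beta_1:=L\beta_0+2$ and $\eps:=e^{-6\beta_1}$. Take $\rho$ and $\Gamma$ from Proposition \ref{P:low}, then $J$ and $B_0$ from Proposition \ref{P:up}. Choose the scales so that both propositions hold, so that $2\sum_j\eta_j\le1/L$, and so that a monomer is marked with probability less than $10^{-3}$. In particular $\EE|q_1^{(j)}-1|\le1/L$ for all $j$. Define
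\[
g_k^{(j)}(\beta):=f_k^{(j)}(\beta)/\beta+B_0+2,\qquad k=1,2 .
\]
These functions are non-increasing in $\beta$, because by \eqref{gibbs}
\begin{equation}\label{deriv}
\frac{d}{d\beta}\,\frac{\log Z(\cW)}\beta=-\frac{\Ent}{\beta^2}.
\end{equation}
By Proposition \ref{P:up}(i), $g_1^{(0)}(\beta_1)\ge1-\eps$, and each level lowers $g_1^{(j)}(\beta_1)$ by at most $\eps$. By Proposition \ref{P:low}(ii),
\[
g_1^{(J)}(\beta_1)\le-\tfrac12+\beta_1^{-1}\log2<-2\eps .
\]
Let $j$ be the first level with $g_1^{(j)}(\beta_1)<-2\eps$. From now on we use the charges $q^{(j)}$ and drop the superscript. Then
\begin{equation}\label{tie}
-3\eps\le g_1(\beta_1)<-2\eps .
\end{equation}

\subsubsection{Entropy of the two phases}

\begin{lem}\label{L:g2}
For $\beta\ge10$, we have $-\eps\le g_2(\beta)\le\eps+Ce^{-6\beta}$.
\end{lem}

\begin{proof}
The lower bound is Proposition \ref{P:up}(ii). For an element of $\cD_{u,u}$, orient both strands from left to right, and let $b_x$ be their total number of steps from $x+1$ to $x$. Then $N(x)=2+b_{x-1}+b_x$ on the occupied sites. Proposition \ref{P:low}(i) gives
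\[
H\ge2u(B_0+2-\eps)+\sum_{x:\,N(x)\ge3}N(x).
\]
Give each strand a final rightward step. The double bridge is then determined by the list of directions of the successive departures from each site, those of the first strand coming first. This list is forced if $N(x)=2$, and has at most $2^{N(x)}$ values otherwise.

Put $y:=2e^{-\beta}$. Consider a maximal run of $r$ consecutive edges with $b_x\ge1$. The local times of its $r+1$ sites add up to $2(r+1)+2\sum b_x$. So the total weight $\prod y^{N(x)}$ of the runs starting at a given site is at most
\[
y^2\sum_{r\ge1}\Big(\frac{y^4}{1-y^2}\Big)^r\le2y^6 .
\]
Summing also over the number of occupied sites, we get
\[
Z(\cD_{u,u})\le u\,(1+2y^6)^u\,e^{-2u\beta(B_0+2-\eps)}.\qedhere
\]
\end{proof}

\begin{lem}\label{L:g1}
For $10\le\beta<\beta'\le\beta_1$, we have $g_1(\beta)-g_1(\beta')\ge c\int_\beta^{\beta'}b^{-2}e^{-4b}\,db$.
\end{lem}

\begin{proof}
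Consider the Gibbs measure on $\cB_n$. By \eqref{deriv}, it suffices to show that a.s., for large $n$, its entropy is at least $ce^{-4\beta}n$ for all $\beta\in[10,\beta_1]$.

By \eqref{deriv} and \eqref{tie}, $\beta^{-1}\log Z(\cB_n)\ge-(B_0+2+4\eps)n$ on this whole interval. By \eqref{gibbs},
\[
\langle H\rangle\le(B_0+2+4\eps+\beta^{-1}\log2)n .
\]
Together with \eqref{cut}, this gives $\langle|\cC|\rangle\ge n/5$.

Split $[n]$ into windows of $40$ monomers. Call a window \emph{good} if it has no marks and its first and last cut times $\tau,\tau'$ satisfy $\tau'-\tau\ge4$. An unmarked window that is not good has at most four cut times. At most $10^{-3}n$ windows have a mark. So the mean number of good windows is at least $cn$.

In a good window, the monomers $\tau+1,\dots,\tau'$ form a bridge of unit charges that meets no other monomer. Replace it by any bridge of the same length, translating the rest of the path. This changes neither the energy of the rest nor the first and last cut times of any window. Hence, conditionally on these times and on all increments outside these short bridges, the short bridges are independent, each with its own Gibbs law.

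For each of them, the straight bridge has the lowest energy, and the bridge $0,1,0,1,2,\dots$ has energy higher by $4$. No outcome has probability above $(1+e^{-4\beta})^{-1}$, so each good window contributes at least $\log(1+e^{-4\beta})$ to the conditional entropy. Since conditioning lowers the entropy on average, the claim follows.
\end{proof}

\subsubsection{Conclusion}

If $\beta\ge\beta_1$, then $g_1(\beta)<-2\eps<g_2(\beta)$ by \eqref{tie} and Lemma \ref{L:g2}.

If $\beta_0\le\beta\le\beta_1-1$, then \eqref{tie} and Lemmas \ref{L:g2} and \ref{L:g1} give
\[
g_1(\beta)-g_2(\beta)\ge c\beta^{-2}e^{-4\beta}-4\eps-Ce^{-6\beta}>0,
\]
provided that $\beta_0$ is large enough. Here we used $\eps\le e^{-6\beta}$.

It remains to consider $[\beta_1-1,\beta_1]$. The function $\beta g_2(\beta)$ is convex, and by Lemma \ref{L:g2} its modulus is at most $C\beta_1e^{-6\beta_1}$ on $[\beta_1-2,\beta_1+1]$. Hence $g_2$ is $Ce^{-6\beta_1}$-Lipschitz on $[\beta_1-1,\beta_1]$. By Lemma \ref{L:g1}, all slopes of $g_1$ on this interval are at most $-c\beta_1^{-2}e^{-4\beta_1}$. If $\beta_0$ is large enough, this number is smaller than $-Ce^{-6\beta_1}$.

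Consequently $g_1-g_2$ has exactly one zero $\beta_c$ in $[\beta_0,\infty)$. It lies in $(\beta_1-1,\beta_1)$, and the sign changes there from positive to negative. Moreover $g_1'(\beta_c-)<g_2'(\beta_c+)$. Since $\beta_c/L\ge\beta_0$, Theorem \ref{T:free} gives (i) and (ii). It also gives
\[
F(\beta)=\beta\max\{g_1(\beta),g_2(\beta)\}-\beta(B_0+2)-\log2,
\]
and (iii) follows. \qed

\section{Case of dimensions two and higher}\label{sec:high}

\subsection{Assumptions and results}

For $d\ge2$ there is room to join arbitrary paths at a sublinear cost, so no parity constraint appears.

\begin{theorem}\label{T:high}
Assume (A1), (A2) and $d\ge2$. For every $\beta>0$, the sequence $n^{-1}\log Z_n$ converges a.s.\ and in $L^1$ to a non-random limit.
\end{theorem}

\noindent\textbf{Remark:} We do not decide whether this limit can be singular in $\beta$.

\begin{proof}
By Lemma \ref{L:conc} and \eqref{ui}, it suffices to prove that $n^{-1}\EE\log Z(\cP_n)$ converges. Fix a large $n$ and put $D:=2\lceil n^{3/4}\rceil$. Let $\cP_n^+$ be the set of paths whose displacement in direction $e_1$ is non-negative. Then $Z(\cP_n^+)\ge Z(\cP_n)/2$, and by \eqref{gibbs} the Gibbs measure on $\cP_n^+$ has $\EE\langle H\rangle\le Cn$.

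A \emph{connector} consists of $D+u$ steps $e_1$, then $D-u$ steps $-e_1$, then $D+v$ steps $e_2$, and then $D-v$ steps $-e_2$. Here $u$ and $v$ are independent and uniform on $\{D/2,\dots,D\}$.

For $n'$ large, let $k:=\lfloor n'/(n+4D-1)\rfloor$. We build a random path of length $n'$ from $k$ \emph{pieces}, each followed by an independent connector. The pieces are sampled independently from the Gibbs measures on $\cP_n^+$ for their own charges. Any remaining steps are equal to $e_1$. The entropy of this path is at least the sum of the entropies of the pieces. Write its profile as $Q'+Q''$, where $Q'$ comes from the pieces.

The starting points of successive connectors advance by at least $D$ in direction $e_1$, and each connector extends at most $2D$ in that direction. So the monomers outside the pieces have bounded local times, and $\EE\|Q''\|^2\le C(kD+n)$.

For the same reason, two pieces are disjoint if their ranks differ by more than $2n/D$. For any two pieces, condition on everything except one connector between them. Their relative position is then uniform on at least $D^2/4$ vectors. So the scalar product of their profiles has mean modulus at most $4D^{-2}(n\EE|q_1|)^2$. It follows that
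\[
\EE\|Q'\|^2\le k\big(\EE\langle H\rangle+Cn^3/D^3\big).
\]
For $k\ge n$, the Cauchy--Schwarz inequality now gives $\EE\|Q'+Q''\|^2\le k(\EE\langle H\rangle+Cn^{7/8})$. By the variational principle,
\[
\liminf_{n'\to\infty}\frac{\EE\log Z(\cP_{n'})}{n'}\ge\frac{\EE\log Z(\cP_n)-Cn^{7/8}}{n+4D-1}.
\]
Taking the upper limit in $n$ completes the proof.
\end{proof}

\appendix

\section{The free energy for centered charges}

The following result completes the proof that the free energy exists under (A1) alone.

\begin{prop}
Let $d\ge1$, $m=0$ and $0<\sigma^2<\infty$. For every $\beta>0$, we have $n^{-1}\log Z_n\to0$ a.s.\ and in $L^1$.
\end{prop}

\begin{proof}
Define bridges in $\ZZ^d$ through the first coordinate. By concatenation, the law of large numbers and \eqref{ui}, it suffices to show that $f_1=\sup_nn^{-1}\EE\log Z(\cB_n)$ is at least $\log(2d)$.

Fix $R\ge2$ and consider loops of $2R$ steps from the origin. They stay in $\Lambda:=\{x:|x|_1\le R\}$. Let $\Pi$ be the orthogonal projection of $\RR^\Lambda$ onto the functions that are constant on each of the two parity classes of $\Lambda$. First perform $n$ independent uniform loops, independently of the charges, and let $Q$ be their profile. Each class has at least $R$ sites, so $\EE\|\Pi Q\|^2\le2\sigma^2n$. Since $Q$ is a sum of i.i.d.\ centered square-integrable vectors, the sequence $\|Q\|^2/n$ is uniformly integrable.

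For $x,y\in\Lambda$ of equal parity, take $t\in\{R-1,R\}$ of that parity. Fix a loop that is at $x$ at time $t$, and another that is at $y$ at time $t$. Use the first if the $t$-th charge of the loop is positive, and the second otherwise. This rule has mean profile $\EE[(q_1)_+](\one_{\{x\}}-\one_{\{y\}})$. A fixed loop has mean profile zero.

The function $\Pi Q-Q$ sums to zero on each parity class. So, if $\|Q\|\le n^{2/3}$ and $n$ is large, we can assign such rules to $\lceil n^{3/4}\rceil$ further loops in such a way that their total conditional mean profile is $\Pi Q-Q+O(1)$. If $\|Q\|>n^{2/3}$, we use fixed loops instead. In both cases the conditional variance of the new profile is $O(n^{3/4})$.

Finally add $R$ steps $e_1$ at each end. We obtain a random bridge of length $2Rn+o(n)$ and mean energy at most $2\sigma^2n+o(n)$. Its entropy is at least $n\log((2d)^{2R}\,\PP(S_{2R}=0))$. By the variational principle,
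\[
f_1\ge\log(2d)+\frac{\log\PP(S_{2R}=0)}{2R}-\frac{\beta\sigma^2}R .
\]
Let $R\to\infty$.
\end{proof}

\end{document}
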